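\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}

\title[Irreducibility of prefixed algebraic sets]{A short proof of the irreducibility of prefixed algebraic sets in moduli spaces of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_{k,1,d}$ be the set of conjugacy classes of complex polynomials of degree $d\geq 3$ with a marked critical point that reaches a fixed point after exactly $k$ steps. Patra proved that $\Sigma_{k,1,d}$ is an irreducible quasi-affine variety when $d$ is an odd prime. We give a short elementary proof, which works for every $d\geq 3$. Modulo a prime dividing $d$, a suitable equation for $\Sigma_{k,1,d}$ restricts to a monomial of full degree on a line through a smooth point, and this prevents it from factoring. The same argument recovers Patra's theorem on marked critical points of higher ramification index.
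\end{abstract}

\maketitle

\section{Introduction}

The dynamics of a complex polynomial is organised by its critical orbits, and requiring one of these orbits to be finite singles out hypersurfaces in parameter space. Let $\M_d$ denote the moduli space of polynomials of degree $d$ with a marked critical point. Let $\Sigma_{k,n,d}\subset\M_d$ be the locus where that point has exact preperiod $k$ and exact period $n$. A question of Milnor on cubic polynomials \cite{Mil} has led to the following conjecture, see \cite{BEK,Pat}.

\begin{conjecture}\label{conj}
The set $\Sigma_{k,n,d}$ is irreducible for all $k\geq 0$, $n\geq 1$ and $d\geq 3$.
\end{conjecture}

In degree $3$, this was proved for $n=1$ by Buff, Epstein and Koch \cite{BEK}, for $k=0$ by Arfeux and Kiwi \cite{AK}, and for $n=2$ by Patra \cite{Pat2}. The main theorem of \cite{Pat} is the case where $n=1$ and $d$ is an odd prime. Its proof takes all the critical points as coordinates. It isolates an equation for $\Sigma_{k,1,d}$ by means of a weak form of Thurston rigidity, and shows that this equation is irreducible over $\Q$ by an Eisenstein criterion involving resultants. A Galois argument on the lowest homogeneous part then gives irreducibility over $\C$. The Eisenstein step already breaks down in degree $p^2$, see \cite[Section~9]{Pat}.

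We replace these steps by a single reduction modulo $p$, and the primality of $d$ plays no role. We prove (Theorem \ref{irr}):

\begin{theorem}\label{theorem1}
For all $k\geq 0$ and $d\geq 3$, the set $\Sigma_{k,1,d}$ is an irreducible quasi-affine variety of dimension $d-2$.
\end{theorem}

To our knowledge, the case of composite $d$ is new. From algebra, the proof needs only the Nullstellensatz and Gauss's lemma.

\subsection{Mixed critical cases}
Patra also treats, in prime degree, the subsets of $\Sigma_{k,1,d}$ where the marked point has higher ramification index. In our coordinates these are sections by coordinate subspaces, and the same proof gives (Theorem \ref{mixed}):

\begin{theorem}\label{theorem2}
Let $k\geq 0$ and $2\leq j<d$, and suppose that $d$ is divisible by a prime power $q\geq j$. The points of $\Sigma_{k,1,d}$ with ramification index at least $j$ form an irreducible quasi-affine variety of dimension $d-j$. So do those with ramification index exactly $j$.
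\end{theorem}

For prime $d$ one can take $q=d$, which gives the mixed critical results of \cite{Pat}.

\subsection{Sketch of proof}
Place the fixed point at $0$ and the critical point at $1$, and leave the leading coefficient free. The resulting polynomials, together with those of lower degree, form a vector space. In it, $\Sigma_{k,1,d}$ corresponds to an open part of a hypersurface $R_k=0$ of degree $d^{k-1}$. This space contains the line $t(z^d-dz)$, $t\in\C$, which becomes $tz^d$ modulo a prime $p$ dividing $d$. Along this line $R_k$ is therefore congruent to $t^{d^{k-1}}$, which forces every factor of $R_k$ to vanish at the origin modulo $p$. As the linear part of $R_k$ is nonzero modulo $p$, there is room for only one factor.

The closest earlier argument is the one given for \emph{quadratic rational maps} in \cite[Section~2]{BEK}. There too the fixed point is $0$, the critical point is $1$, the equation has a nonzero linear part at a degenerate parameter, and it is restricted to a line. That line is $az(2-z)$, the case $d=2$ of ours, and on it Eisenstein's criterion applies, an idea that goes back to Goksel \cite{Gok}. The use of a smooth rational point to pass from $\Q$ to $\C$ appears in \cite{Bou}, \cite[Lemma~5]{BEK} and \cite{Ram}. What we add is the use of the line $t(z^d-dz)$ in arbitrary degree, and the observation that the smooth point can be exploited directly in characteristic $p$. This makes both Eisenstein's criterion and the Galois argument unnecessary.

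\subsection{Outline of the paper}
Sections \ref{prelim} and \ref{notations} set up the normal form and the equation $R_k$. Section \ref{tools} contains the irreducibility criterion. Theorems \ref{theorem1} and \ref{theorem2} are proved in Sections \ref{main} and \ref{mixcritical}. For completeness, Section \ref{unicritical} recalls the known short proof of the remaining result of \cite{Pat}, which concerns unicritical polynomials.

\section{Preliminaries}\label{prelim}

Fix $d\geq 3$, and write $f^m$ for the $m$-th iterate of $f$. A point $\omega$ is \emph{strictly $(k,1)$-preperiodic} under $f$ if $k$ is the least integer $m\geq 0$ such that $f^m(\omega)$ is fixed by $f$. The \emph{ramification index} of $\omega$ is its multiplicity as a root of $f(z)-f(\omega)$.

\subsection{The moduli space}\label{moduli}
The points of $\M_d$ are the affine conjugacy classes of pairs $(f,\omega)$ with $\deg f=d$ and $f'(\omega)=0$. Each class contains a pair $(F_b,0)$ with
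\[
F_b(z)=z^d+b_{d-1}z^{d-1}+\dots+b_2z^2+b_0,
\]
unique up to conjugation by $z\mapsto\zeta z$ with $\zeta^{d-1}=1$. Thus $\M_d$ is the affine variety $\C^{d-1}/\mu_{d-1}$. The invariant condition $F_b^{m+1}(0)=F_b^m(0)$ defines a closed subset $Z_m$ of $\M_d$. We have $\Sigma_{0,1,d}=Z_0$ and $\Sigma_{k,1,d}=Z_k\setminus Z_{k-1}$ for $k\geq 1$, so these sets are locally closed. The condition that the ramification index be at least $j$ is also closed: it says that $b_i=0$ for $2\leq i<j$.

\subsection{Normal form}
By Taylor expansion at $1$, the polynomials $f$ of degree at most $d$ with $f(0)=0$ and $f'(1)=0$ are exactly the polynomials
\begin{equation}\label{normal}
f_a(z)=\sum_{i=2}^{d}a_i\bigl(1-(1-z)^i\bigr),\qquad a=(a_2,\dots,a_d)\in\C^{d-1}.
\end{equation}
Write $f_a(z)=z\,g_a(z)$. Then $g_a$ has degree $d-1$ in $z$, its coefficients are integral linear forms in $a$, and
\begin{equation}\label{values}
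g_a(0)=\sum_{i=2}^d i\,a_i,\qquad g_a(1)=\sum_{i=2}^d a_i.
\end{equation}

For $a_d\neq 0$, let $\pi(a)\in\M_d$ be the class of $(f_a,1)$. The map $\pi$ is a morphism. Indeed, if $\lambda^{d-1}=a_d$, then $z\mapsto\lambda(1-z)$ conjugates $(f_a,1)$ to $(F_b,0)$ with $b_i=\lambda^{1-i}a_i$ and $b_0=\lambda(1-\sum a_i)$, and any invariant polynomial in $b$ is then a polynomial in $a$ and $1/a_d$.

\subsection{The polynomials $R_k$}
For $m\geq 0$ and $k\geq 1$, define elements of $\Z[a_2,\dots,a_d]$ by
\[
P_m(a)=f_a^m(1),\qquad R_k(a)=g_a\bigl(P_{k-1}(a)\bigr).
\]
Thus $P_0=1$ and $P_k=P_{k-1}R_k$. Put
\[
U_k=\{a\in\C^{d-1} : R_k(a)=0,\ a_dP_{k-1}(a)\neq 0\}.
\]

\begin{lemma}\label{param}
For $k\geq 1$, the morphism $\pi$ maps $U_k$ bijectively onto $\Sigma_{k,1,d}$.
\end{lemma}

\begin{proof}
If $a\in U_k$, then $f_a^k(1)=0$ is fixed, while $f_a^{k-1}(1)\neq 0$ maps to $0$ and so is not fixed. Hence $\pi(a)\in\Sigma_{k,1,d}$. Conversely, let $(f,\omega)$ represent a point of $\Sigma_{k,1,d}$. The fixed point $f^k(\omega)$ differs from $\omega$ and from $f^{k-1}(\omega)$, which are not fixed. There is a unique affine map sending $f^k(\omega)$ to $0$ and $\omega$ to $1$. It conjugates $f$ to some $f_a$ with $a_d\neq0$ and $P_k(a)=0\neq P_{k-1}(a)$, that is, with $a\in U_k$.
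\end{proof}

\section{Notations}\label{notations}
\begin{itemize}
\item The degree of a polynomial in several variables is its total degree, and its \emph{linear part} is its homogeneous component of degree one.
\item $e_m=(d^m-1)/(d-1)$ for $m\geq 0$, so that $e_0=0$ and $e_{m+1}=1+de_m$.
\item $v\in\Z^{d-1}$ is the parameter with $f_v(z)=z^d-dz$. This polynomial vanishes at $0$ and is critical at $1$, and expanding it at $1$ gives $v_i=(-1)^{i+1}\binom{d}{i}$.
\end{itemize}

\section{A basic lemma}\label{tools}

Over a field, a hypersurface is irreducible if some line meets its projective closure in a single point and that point is smooth. The following lemma combines this remark with the classical fact that absolute irreducibility lifts from characteristic $p$.

\begin{lemma}\label{criterion}
Let $p$ be a prime, let $N\geq 1$, and let $R\in\Z[x_1,\dots,x_r]$ have degree at most $N$. Assume that
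\begin{enumerate}
\item $R(tw)\equiv t^N\pmod p$ in $\Z[t]$, for some $w\in\Z^r$;
\item the linear part of $R$ is nonzero modulo $p$.
\end{enumerate}
Then $R$ has degree $N$ and is irreducible over $\C$.
\end{lemma}

\begin{proof}
The degree is $N$ by (1). Suppose that $R=GH$ with $G$ and $H$ of degree less than $N$. This is a system of polynomial equations over $\Q$ in the coefficients of $G$ and $H$, so by the Nullstellensatz we may take these coefficients in a number field $K$. Let $\mathcal O$ be the localisation of the ring of integers of $K$ at a prime above $p$. It is a principal ideal domain, so by Gauss's lemma we may rescale $G$ and $H$ to have coefficients in $\mathcal O$. Reducing modulo the maximal ideal of $\mathcal O$ gives
\[
\overline G(tw)\,\overline H(tw)=t^N .
\]
Both factors are monomials in $t$, and neither is constant, since each has degree less than $N$. Hence $\overline G(0)=\overline H(0)=0$. But then $\overline R=\overline G\,\overline H$ has no linear part, contrary to (2).
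\end{proof}

\section{Irreducibility of $\Sigma_{k,1,d}$}\label{main}

\begin{lemma}\label{facts}
Let $p$ be a prime dividing $d$, and let $m\geq 0$ and $k\geq 1$.
\begin{enumerate}
\item $\deg P_m\leq e_m$ and $\deg R_k\leq d^{k-1}$.
\item $P_m(tv)\equiv t^{e_m}$ and $R_k(tv)\equiv t^{d^{k-1}}\pmod p$.
\item The linear part of $R_k$ is $\sum a_i$ if $k=1$, and $\sum i\,a_i$ if $k\geq 2$. In particular, the coefficient of $a_{d-1}$ is prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $f_a$ is linear in $a$, we have $\deg P_{m+1}\leq 1+d\deg P_m$, so $\deg P_m\leq e_m$ by induction. Likewise $\deg R_k\leq 1+(d-1)e_{k-1}=d^{k-1}$.

(2) Modulo $p$ we have $f_{tv}(z)=t(z^d-dz)\equiv tz^d$ and $g_{tv}(z)\equiv tz^{d-1}$. Hence $P_m(tv)\equiv t^{e_m}$ by induction, and $R_k(tv)\equiv t^{1+(d-1)e_{k-1}}=t^{d^{k-1}}$.

(3) Since $g_a$ is linear in $a$, the linear part of $R_k$ is $g_a(P_{k-1}(0))$. Now $P_0=1$, while $P_{k-1}(0)=0$ for $k\geq 2$ because $f_0$ is the zero polynomial. Apply \eqref{values}.
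\end{proof}

\begin{theorem}\label{irr}
For $k\geq 0$ and $d\geq 3$, the set $\Sigma_{k,1,d}$ is an irreducible quasi-affine variety of dimension $d-2$.
\end{theorem}

\begin{proof}
The set is locally closed by Subsection \ref{moduli}. For $k=0$ it is the image of the hyperplane $b_0=0$ under the finite map $\C^{d-1}\to\M_d$, and we are done.

Let $k\geq 1$. By Lemmas \ref{criterion} and \ref{facts}, $R_k$ is irreducible over $\C$, of degree $d^{k-1}$. It does not divide $P_{k-1}$, which is nonzero and of degree at most $e_{k-1}<d^{k-1}$. Nor does it divide $a_d$, since its linear part involves at least two variables. So $U_k$ is a nonempty open subset of the irreducible hypersurface $\{R_k=0\}\subset\C^{d-1}$. By Lemma \ref{param}, $\Sigma_{k,1,d}$ is the image of $U_k$ under an injective morphism. It is therefore irreducible of dimension $d-2$.
\end{proof}

\section{Mixed critical cases}\label{mixcritical}

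\begin{theorem}\label{mixed}
Let $k\geq 0$ and $2\leq j<d$. Let $q\geq j$ be a power of a prime $p$, and suppose that $q$ divides $d$. The subsets of $\Sigma_{k,1,d}$ where the ramification index is at least $j$, respectively exactly $j$, are irreducible quasi-affine varieties of dimension $d-j$.
\end{theorem}

\begin{proof}
Both sets are locally closed by Subsection \ref{moduli}. For $k=0$, they are the images of the linear space $\{b_0=0,\ b_i=0\text{ for }2\leq i<j\}$ and of its open subset $b_j\neq 0$.

Let $k\geq 1$. By \eqref{normal}, the ramification index of $1$ under $f_a$ is the least $i$ with $a_i\neq 0$. Let $L\cong\C^{d-j+1}$ be the subspace where $a_i=0$ for all $i<j$. By Lemma \ref{param}, our two sets are the injective images of $U_k\cap L$ and of its open subset $a_j\neq 0$.

Since $(1+x)^d\equiv(1+x^q)^{d/q}\pmod p$, the prime $p$ divides $v_i=\pm\binom di$ for $2\leq i<j$. Thus $v$ is congruent modulo $p$ to an integer point $w$ of $L$. Moreover, $a_{d-1}$ is one of the coordinates of $L$. So Lemma \ref{facts} holds for the restrictions of $P_m$ and $R_k$ to $L$, with $w$ in place of $v$. By Lemma \ref{criterion}, $R_k|_L$ is irreducible of degree $d^{k-1}$. It does not divide $P_{k-1}|_L$, which is nonzero and of smaller degree. It divides neither $a_j$ nor $a_d$, since its linear part involves both. Hence $U_k\cap L$ and its subset $a_j\neq 0$ are nonempty open subsets of an irreducible hypersurface in $L$.
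\end{proof}

\begin{remark}
The hypothesis on $q$ always holds when $j=2$ or when $d$ is a prime power. The first pair that it excludes is $(d,j)=(6,4)$, and we make no claim in such cases.
\end{remark}

\section{The unicritical case}\label{unicritical}

The following theorem is due to Goksel \cite{Gok} and is reproved in \cite{Pat}. It is independent of the previous sections. The argument below is that of \cite[Sections~1 and~3]{BEK}.

\begin{theorem}
Let $p$ be an odd prime and let $k\geq 0$. The set of $c\in\C$ for which $0$ is strictly $(k,1)$-preperiodic under $f(z)=z^p+c$ is empty if $k=1$. Otherwise it is a single orbit of the absolute Galois group of $\Q$.
\end{theorem}

\begin{proof}
Each of the equations $f(0)=0$ and $f^2(0)=f(0)$ is equivalent to $c=0$, which settles the cases $k\leq 1$. Let $k\geq 2$. By induction on $m\geq1$, we have $f^m(0)=c\,u_m$, where $u_m\in\Z[c]$ is monic of degree $p^{m-1}-1$ with constant term $1$, and $f^{m+1}(0)-f^m(0)\equiv c^{p^m}\pmod p$. Now
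\[
f^{k+1}(0)-f^k(0)=c^p\,(u_k-u_{k-1})\,E,\qquad E=\sum_{i=0}^{p-1}u_k^i\,u_{k-1}^{p-1-i}.
\]
The polynomial $E$ is monic and nonconstant, it is a power of $c$ modulo $p$, and $E(0)=p$. By Eisenstein's criterion it is irreducible over $\Q$. As it divides neither $c$ nor the nonzero polynomial $u_k-u_{k-1}$ of smaller degree, it has no root in common with $f^k(0)-f^{k-1}(0)=c\,(u_k-u_{k-1})$. So the set in question is exactly the set of roots of $E$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AK} M. Arfeux and J. Kiwi, \emph{Irreducibility of periodic curves in cubic polynomial moduli space}, arXiv:2012.14945.

\bibitem{Bou} T. Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, Ph.D. thesis, Universit\'e Paris-Sud, Orsay, 1992.

\bibitem{BEK} X. Buff, A. L. Epstein and S. Koch, \emph{Rational maps with a preperiodic critical point}, arXiv:1806.11221.

\bibitem{Gok} V. Goksel, \emph{On the orbit of a post-critically finite polynomial of the form $x^d+c$}, Funct. Approx. Comment. Math. \textbf{62} (2020), 95--104.

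\bibitem{Mil} J. Milnor, \emph{Cubic polynomial maps with periodic critical orbit, Part I}, in: Complex Dynamics: Families and Friends, A K Peters, 2009, 333--411.

\bibitem{Pat} N. Patra, \emph{On irreducibility of prefixed algebraic sets in moduli spaces of prime degree polynomials}, arXiv:2305.04778.

\bibitem{Pat2} N. Patra, \emph{Irreducibility of eventually $2$-periodic curves in the moduli space of cubic polynomials}, arXiv:2305.19944.

\bibitem{Ram} R. Ramadas, \emph{Moduli spaces of quadratic maps: arithmetic and geometry}, arXiv:2205.07349.

\end{thebibliography}

\end{document}
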